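\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kil}{\mathcal{K}}
\newcommand{\Sp}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HS}{\mathcal{S}_2}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Homotopy classes in the Schur-Horn theorem]{Homotopy Classes in the Schur-Horn Theorem for Operators with Finite Spectrum}
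\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{diagonals of self-adjoint operators, the Schur-Horn theorem, essential codimension, connected components}
\subjclass[2020]{Primary: 47B15, Secondary: 47A53, 46C05}

\begin{abstract}
We classify, up to homotopy in the operator norm, the self-adjoint operators with a given finite spectrum, given multiplicities, and a given diagonal. The complete invariant is an index formed from Kadison integers of spectral projections, and its possible values are described by majorization inequalities. This sharpens the theorem of Bownik and Jasper, which decides whether at least one such operator exists. For matrices there is a single homotopy class, by a theorem of Atiyah. In infinite dimensions there are one, two, or infinitely many.
\end{abstract}

\maketitle

\section{Introduction}

Two basic facts are known about the set of Hermitian matrices with prescribed eigenvalues and diagonal. Schur \cite{schur} and Horn \cite{horn} determined when it is nonempty, and Atiyah \cite{at} showed that it is connected.

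\begin{thm}[Schur, Horn, Atiyah]\label{horn}
Let $\{\la_i\}_{i=1}^N$ and $\{d_i\}_{i=1}^N$ be nonincreasing real sequences. A complex Hermitian matrix with eigenvalues $\{\la_i\}$ and diagonal $\{d_i\}$ exists if and only if
\begin{equation}\label{horn1}
\sum_{i=1}^k d_i\le\sum_{i=1}^k\la_i\quad\text{for }1\le k\le N,\text{ with equality for }k=N.
\end{equation}
Any two such matrices are joined by a path of such matrices.
\end{thm}

The existence part has a well developed infinite dimensional theory. Kadison \cite{k1,k2} characterized diagonals of projections. Jasper \cite{jj} treated three point spectrum, and Bownik and Jasper \cite{bj} an arbitrary finite spectrum with prescribed multiplicities. Positive compact operators were studied in \cite{ak,kw,lw}, and M\"uller and Tomilov \cite{mt} found a general sufficient condition of Blaschke type. The series \cite{bj1,bj2,bj3} settles the compact case and most of the non-compact case; for the remaining kernel problems see \cite{zh}. All these results ask whether there is at least one operator with the given data.

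The connectedness part is also known as the frame homotopy problem, see Cahill, Mixon, and Strawn \cite{cms}, Needham and Shonkwiler \cite{ns}, and the recent papers \cite{mare,tam}. These papers concern matrices. The closest infinite dimensional result in the literature seems to be that of Giol, Kovalev, Larson, Nguyen, and Tener \cite[Theorem 8.1]{gk}. They connect projections with constant diagonal $1/2$ under a paving hypothesis, which always holds by \cite{mss}.

Our goal is a version of the whole of Theorem \ref{horn} for every finite spectrum and every diagonal. It turns out that connectedness can fail. The obstruction is the following index.

\begin{defn}\label{conv}
Let $I$ be a countably infinite set, and let $\{e_i\}_{i\in I}$ be the standard basis of the complex space $\ell^2(I)$. Fix a set $\Sp=\{A_0<\dots<A_n\}$ with $n\ge1$, multiplicities $N_j\in\N\cup\{\infty\}$, and a bounded real sequence $\{d_i\}_{i\in I}$. Let $\E$ be the set of all self-adjoint operators $E$ on $\ell^2(I)$ such that
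\[
\sigma(E)=\Sp,\qquad \dim\ker(E-A_j)=N_j\quad(0\le j\le n),\qquad \langle Ee_i,e_i\rangle=d_i\quad(i\in I).
\]
For $x\in\R$ let $\hat x$ be the point of $\Sp$ nearest to $x$, the larger one in case of a tie. Put $I_j=\{i:\hat d_i=A_j\}$. Let $P_j$ be the projection onto $\ker(E-A_j)$, and for $0\le r\le n+1$ set
\[
F_r=\sum_{j<r}P_j,\qquad Q_r=\sum_{j<r}\chi_{I_j},
\]
where $\chi_S$ denotes the projection onto $\ell^2(S)$.

For $1\le r\le n$ we refer to $(A_{r-1},A_r)$ as \emph{gap $r$}. This gap is \emph{summable} for $E$ if $F_r-Q_r$ is a Hilbert-Schmidt operator. In that case
\[
[F_r:Q_r]=\sum_{i\in I}\langle(F_r-Q_r)e_i,e_i\rangle
\]
converges absolutely to an integer, by Kadison's theorem. The \emph{index} of $E$ is the vector $\ka(E)\in(\Z\cup\{*\})^n$ given by
\[
\ka_r(E)=\begin{cases}*&\text{if there are non-summable gaps $r'$ and $r''$ with }r'\le r\le r'',\\ [F_r:Q_r]&\text{otherwise.}\end{cases}
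\]
\end{defn}

We now state the main result. We always put $\ka_0=\ka_{n+1}=0$. Conditions \eqref{low}, \eqref{up}, and \eqref{trace} are understood to include absolute convergence of the series.

\begin{thm}\label{main}
For $\ka\in(\Z\cup\{*\})^n$ let $\E_\ka=\{E\in\E:\ka(E)=\ka\}$. In the norm topology each $\E_\ka$ is open and closed in $\E$, and is path connected. It is nonempty if and only if the following four conditions hold:
\begin{enumerate}
\item (multiplicities) whenever $0\le j\le n$ and $\ka_j,\ka_{j+1}\in\Z$,
\begin{equation}\label{mult}
N_j=|I_j|+\ka_{j+1}-\ka_j;
\end{equation}
\item (lower majorization) whenever $0\le r\le n$ and $\ka_0,\dots,\ka_r\in\Z$,
\begin{equation}\label{low}
\sum_{d_i<A_r}(\hat d_i-d_i)\le\sum_{s=1}^r(A_s-A_{s-1})\ka_s;
\end{equation}
\item (upper majorization) whenever $0\le r\le n$ and $\ka_{r+1},\dots,\ka_{n+1}\in\Z$,
\begin{equation}\label{up}
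\sum_{d_i>A_r}(d_i-\hat d_i)\le-\sum_{s=r+1}^n(A_s-A_{s-1})\ka_s;
\end{equation}
\item one of the following holds:
\begin{itemize}
\item (trace condition) $\ka\in\Z^n$ and
\begin{equation}\label{trace}
\sum_{i\in I}(\hat d_i-d_i)=\sum_{s=1}^n(A_s-A_{s-1})\ka_s;
\end{equation}
\item (non-summability) there are $0\le p<q\le n$ such that $\ka_r=*$ exactly for $p<r\le q$, $N_p=N_q=\infty$, and
\begin{equation}\label{nons}
\sum_{A_p<d_i<A_q}(d_i-A_p)(A_q-d_i)=\infty.
\end{equation}
\end{itemize}
\end{enumerate}
\end{thm}

We call $\ka$ \emph{admissible} if it satisfies (i)--(iv). Thus the components of $\E$ are in one-to-one correspondence with the admissible vectors. The main theorem of \cite{bj} is a criterion for $\E\ne\varnothing$, that is, for the existence of at least one admissible vector; see Remark \ref{old}. Counting all of them gives the following.

\begin{cor}\label{count}
Suppose that $\E\neq\varnothing$.
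\begin{enumerate}
\item If at most two multiplicities are infinite, then $\E$ is norm path connected.
\item In general $\E$ has one, two, or countably infinitely many components. It has two if and only if exactly three eigenvalues $a<c<b$ have infinite multiplicity, $(c-a)/(b-a)$ is irrational, and some $\ka\in\Z^n$ is admissible.
\item $\E$ is always path connected in the strong operator topology.
\end{enumerate}
Moreover, whenever at least three multiplicities are infinite, there is a diagonal $\{d_i\}$ for which $\E$ has infinitely many components.
\end{cor}

Section 2 recalls the essential codimension. Section 3 shows that the index is admissible and locally constant. Section 4 deals with Hilbert-Schmidt perturbations of diagonal operators. There we construct paths by interpolating the eigenvalues of all corners of an infinite matrix, an idea used for finite frames in \cite{cms}.

Section 5 treats the non-summable case. The existence of a basis with the required diagonal in that case goes back to \cite{k2,jj,mt}, but we need bases that vary continuously in the operator norm. Our construction rotates against far away vectors, as in Kuiper's theorem \cite{ku}, and then removes the errors by rotations with shrinking angles, in the spirit of Nash \cite{na}.

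Sections 6 and 7 combine these tools to finish the proof of Theorem \ref{main}. The splitting into lower, interior, and upper parts in Section 6 follows the plan of \cite{bj}, although no result of that paper is used. Section 8 contains the proof of Corollary \ref{count} and an example. We do not classify the components for infinite spectrum or for real scalars.

\section{Preliminaries}

We write $\HS$ for the Hilbert-Schmidt class, $\Id$ for the identity, and $C$ for constants whose value may change. Kadison's integer was identified with the essential codimension of Brown, Douglas, and Fillmore in \cite{a,kl}. We need the following facts, see \cite{bdf,kl}.

\begin{thm}\label{codim}
For projections $P,Q$ with $P-Q$ compact, let $[P:Q]$ be the Fredholm index of $QP$ as a map from the range of $P$ to the range of $Q$.
\begin{enumerate}
\item If $P-Q$ and $Q-R$ are compact, then $[P:R]=[P:Q]+[Q:R]$.
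\item If $\|P-Q\|<1$, then $[P:Q]=0$.
\item If $P-Q\in\HS$, then $[P:Q]=\tr((\Id-Q)P(\Id-Q))-\tr(Q(\Id-P)Q)$.
\end{enumerate}
\end{thm}

Since $|\langle(P-\chi_S)e_i,e_i\rangle|=\|(P-\chi_S)e_i\|^2$, the operator $P-\chi_S$ is in $\HS$ exactly when its diagonal is absolutely summable. By (iii), the sum of the diagonal is then $[P:\chi_S]$, in agreement with Definition \ref{conv}.

For a self-adjoint $G$ with spectrum in $\Sp$, define $P_j(G)$ and $F_r(G)$ as in Definition \ref{conv}. They are fixed polynomials in $G$. If $\hat D=\diag(\hat d_i)$, then $Q_r=F_r(\hat D)$. Checking on each eigenspace gives
\begin{align}
\label{plus}(A_r-G)_+&=\sum_{s=1}^r(A_s-A_{s-1})F_s(G),\\
\label{abs}|G-A_r|&\le G-A_r+CF_r(G).
\end{align}
Every statement about the lower part of the spectrum has a mirror image for the upper part, obtained by passing to $-G$. The rule for ties in the definition of $\hat x$ plays no role in the proofs.

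\begin{lem}\label{hs}
\begin{enumerate}
\item If $P,Q$ are projections, $PQ-QP\in\HS$, and $PQ$ is compact, then $PQ\in\HS$.
\item If $E\in\E$ and $F_r-\chi_S\in\HS$ for some $S\subset I$, then gap $r$ is summable.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The positive operator $B=QPQ$ is compact and $B-B^2=QP(\Id-Q)PQ$ is trace class. Hence $B$ is trace class.

(ii) We have $A_r-C\|F_re_i\|^2\le d_i\le A_{r-1}+C\|(\Id-F_r)e_i\|^2$. Hence $S$ differs from $I_0\cup\dots\cup I_{r-1}$ by a finite set.
\end{proof}

\begin{remark}\label{relabel}
Let $D$ be a diagonal operator with entries in $\Sp$. Let $\nu_0,\dots,\nu_n$ be integers with $\sum\nu_j=0$ and $\rank P_j(D)+\nu_j\ge0$. By changing finitely many entries of $D$ we obtain a diagonal operator $D'$ with entries in $\Sp$ such that $[P_j(D'):P_j(D)]=\nu_j$ for all $j$. We call this \emph{relabeling $D$ by $\{\nu_j\}$}.
\end{remark}

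\section{Necessity of admissibility}

In this section we show that the index is admissible and locally constant.

\begin{lem}\label{ext}
Let $E\in\E$ and $0\le r\le n$. If gaps $1,\dots,r$ are summable, then
\[
\sum_{d_i\le A_r}\langle|E-\hat d_i|e_i,e_i\rangle<\infty.
\]
In particular, $\sum_{d_i\le A_r}|d_i-\hat d_i|<\infty$.
\end{lem}

\begin{proof}
For $j<r$ we have
\begin{equation}\label{pj}
P_j-\chi_{I_j}=(F_{j+1}-Q_{j+1})-(F_j-Q_j)\in\HS .
\end{equation}
Since $|E-A_j|\le C(\Id-P_j)$, the sum over $I_j$ is finite. The remaining indices lie in $I_r$ and satisfy $d_i\le A_r$. By \eqref{abs} their terms are at most $C\|F_re_i\|^2$, and $F_r\chi_{I_r}\in\HS$.
\end{proof}

The stars in the index can be detected by the following property of a basis.

\begin{defn}\label{flex}
Let $\{d_i\}_{i\in J}$ be a sequence in $(a,b)$. Put $w_i=(d_i-a)(b-d_i)$, and call $w(S)=\sum_{i\in S}w_i$ the \emph{weight} of $S\subset J$. An orthonormal basis $\{u_i\}_{i\in J}$ is \emph{flexible} for a self-adjoint operator $T$ if:
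\begin{enumerate}
\item $\langle Tu_i,u_i\rangle=d_i$ for all $i\in J$;
\item for each $S\subset J$ of finite weight, both $a$ and $b$ lie in the essential spectrum of the compression of $T$ to the closed span of $\{u_i:i\in J\setminus S\}$.
\end{enumerate}
\end{defn}

Given $0\le p<q\le n$, we shall use the notation
\begin{equation}\label{J}
a=A_p,\quad b=A_q,\quad J_-=\{i:d_i\le a\},\quad J=\{i:a<d_i<b\},\quad J_+=\{i:d_i\ge b\}.
\end{equation}

\begin{lem}\label{star}
Let $E\in\E$ and $p<q$. Assume that gap $r$ is summable for all $r\le p$ and all $r>q$. Let $T$ be the compression of $E$ to $\ell^2(J)$. Then
\begin{equation}\label{star1}
E-\big(\hat D|_{\ell^2(I\setminus J)}\oplus T\big)\in\HS,\qquad \sigma_{\rm ess}(T)=\{A_j:P_j\chi_J\text{ is not compact}\}.
\end{equation}
Gaps $p+1$ and $q$ are both non-summable if and only if $\{e_i\}_{i\in J}$ is flexible for $T$. In that case $N_p=N_q=\infty$ and $w(J)=\infty$.
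\end{lem}

\begin{proof}
By assumption $F_p\chi_J$ and $(\Id-F_{q+1})\chi_J$ are in $\HS$. Let $S\subset J$ have finite weight, and put $S_-=\{i\in S:d_i<(a+b)/2\}$. Define $\la_i=\hat d_i$ off $J$, $\la_i=a$ on $S_-$, and $\la_i=b$ on $S\setminus S_-$. Lemma \ref{ext}, inequality \eqref{abs}, and their mirror images give
\[
\sum_{i\notin J\setminus S}\langle|E-\la_i|e_i,e_i\rangle<\infty .
\]
Since $\la_i\in\Sp$, it follows that for every real function $f$ on $\Sp$,
\begin{equation}\label{star2}
\sum_{i\notin J\setminus S}\|(f(E)-f(\la_i))e_i\|^2<\infty.
\end{equation}
Hence $\chi=\chi_{J\setminus S}$ commutes modulo $\HS$ with every $P_j$. Thus the operators $\chi P_j\chi$ are mutually orthogonal projections modulo compact operators, and the compression of $E$ to $\ell^2(J\setminus S)$ has essential spectrum $\{A_j:P_j\chi\text{ is not compact}\}$. The case $S=\varnothing$ gives \eqref{star1}.

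Suppose that $a$ is not in this essential spectrum. By Lemma \ref{hs}(i), $P_p\chi\in\HS$, and so $F_{p+1}\chi\in\HS$. By \eqref{star2}, $F_{p+1}(\Id-\chi)-\chi_{J_-\cup S_-}\in\HS$. Lemma \ref{hs}(ii) now shows that gap $p+1$ is summable.

Conversely, suppose that gap $p+1$ is summable. Then $S=J\cap I_p$ has finite weight by Lemma \ref{ext}, and $P_p\chi_{J\setminus S}\in\HS$. Thus the basis is not flexible. The same arguments apply to $b$ and gap $q$.

Finally, flexibility with $S=\varnothing$ gives $N_p=N_q=\infty$. Also $w(J)=\infty$, since otherwise we could take $S=J$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Let $E\in\E_\ka$. If $\ka_j,\ka_{j+1}\in\Z$, then by \eqref{pj} the diagonal of $P_j-\chi_{I_j}$ is absolutely summable with sum $\ka_{j+1}-\ka_j$. This gives \eqref{mult}.

Let $\ka_1,\dots,\ka_r\in\Z$. By \eqref{plus}, the diagonal of $(A_r-E)_+-(A_r-\hat D)_+$ sums to the right side of \eqref{low}. By convexity, its $i$th entry is at least
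\begin{equation}\label{entry}
(A_r-d_i)_+-(A_r-\hat d_i)_+=\begin{cases}\hat d_i-d_i& d_i<A_r,\\0&d_i\ge A_r.\end{cases}
\end{equation}
Together with Lemma \ref{ext} this proves \eqref{low}, and \eqref{up} is symmetric.

If all gaps are summable, then the case $r=n$ of the above operator is $\hat D-E$, which gives \eqref{trace}. Otherwise, let $p+1$ be the first and $q$ the last non-summable gap, and apply Lemma \ref{star}.
\end{proof}

\begin{thm}\label{const}
If $E,E'\in\E$ and $\|F_r(E)-F_r(E')\|<1$ for all $r$, then $\ka(E)=\ka(E')$. Consequently, each $\E_\ka$ is open and closed in $\E$.
\end{thm}

\begin{proof}
Write $F_r'=F_r(E')$. Assume that gaps $1,\dots,r$ are summable for $E$, and that gaps $1,\dots,r-1$ are summable for $E'$. Lemma \ref{ext} for $E$ gives $\sum_{i\in I_{r-1}}|d_i-A_{r-1}|<\infty$. By \eqref{abs},
\[
(A_r-A_{r-1})(\Id-F_r')\le E'-A_{r-1}+CF'_{r-1}.
\]
Summing the diagonal over $I_{r-1}$ shows that $(\Id-F'_r)\chi_{I_{r-1}}\in\HS$. Also $(\Id-F_r')Q_{r-1}\in\HS$. Hence $(\Id-F_r')Q_r\in\HS$, and $F_r'$ commutes with $Q_r$ modulo $\HS$.

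In the Calkin algebra we thus have $F_r=Q_r\le F_r'$. There $F_r'-F_r$ is a projection of norm less than $1$, so it vanishes. Therefore $F_r'(\Id-Q_r)$ is compact, and it is in $\HS$ by Lemma \ref{hs}(i). So gap $r$ is summable for $E'$, and $[F_r':Q_r]=[F_r:Q_r]$ by Theorem \ref{codim}.

We may exchange $E$ and $E'$. By induction they have the same first non-summable gap, if any, and the same integers before it. The mirror argument deals with the last non-summable gap and the integers after it.
\end{proof}

\section{The summable case}

Throughout this section $D=\diag(\la_i)$ is a diagonal operator with entries in $\Sp$. We begin with an existence result in which the unitary is close to the identity. Compare the restricted diagonalization studied by Loreaux \cite{lo}.

\begin{thm}\label{rsh}
Let $\{d_i\}$ be a real sequence, finite or infinite, with the same index set as $\{\la_i\}$. Assume that $\sum|d_i-\la_i|<\infty$, $\sum(d_i-\la_i)=0$, and
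\begin{equation}\label{rsh1}
\delta(\alpha):=\sum_i\big((\alpha-\la_i)_+-(\alpha-d_i)_+\big)\ge0\qquad\text{for all }\alpha\in\Sp.
\end{equation}
Then there is a unitary $W$ such that $W-\Id$ has finite rank and $WDW^*$ has diagonal $\{d_i\}$.
\end{thm}

\begin{proof}
Choose a finite set $K$ such that $\sum_{i\notin K}|d_i-\la_i|$ is smaller than the length of every gap. Partition $\{i\notin K:d_i\ne\la_i\}$ into finitely many classes $\Gamma$ according to the value $\la_\Gamma$ of $\la_i$ and the sign of $d_i-\la_i$. Pick $i_\Gamma\in\Gamma$ and put $s_\Gamma=\sum_{i\in\Gamma}(d_i-\la_i)$. Let $K'$ consist of $K$ and the indices $i_\Gamma$. Define
\[
\tilde d_i=d_i\quad(i\in K),\qquad \tilde d_{i_\Gamma}=\la_\Gamma+s_\Gamma,\qquad \tilde d_i=\la_i\quad(i\notin K').
\]
For $\alpha\in\Sp$ the function $x\mapsto(\alpha-x)_+$ is affine between $\la_\Gamma$ and $\la_\Gamma+s_\Gamma$. Hence $\{\tilde d_i\}$ satisfies the same hypotheses, and only indices in $K'$ contribute to the sums.

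The function $\delta$ for $\{\tilde d_i\}$ is continuous, is concave on each component of $\R\setminus\Sp$, and vanishes near $\pm\infty$. So it is nonnegative on $\R$. This is a standard equivalent form of the majorization \eqref{horn1} of $\{\tilde d_i\}_{i\in K'}$ by $\{\la_i\}_{i\in K'}$, see \cite[Chapter 4.B]{moa}. By Horn's theorem, conjugating $D$ by a unitary acting only on $\ell^2(K')$ produces an operator with diagonal $\{\tilde d_i\}$.

The compression of this operator to $\ell^2(\Gamma)$ is $\la_\Gamma\Id+s_\Gamma\langle\cdot,e_{i_\Gamma}\rangle e_{i_\Gamma}$. It remains to conjugate, for each $\Gamma$, by a plane rotation in $\ell^2(\Gamma)$ taking $e_{i_\Gamma}$ to the unit vector $\sum_{i\in\Gamma}\sqrt{(d_i-\la_i)/s_\Gamma}\,e_i$.
\end{proof}

For the rest of the section the index set is $\N$. If $G$ is self-adjoint with spectrum in $\Sp$ and $G-D\in\HS$, then $P_j(G)-P_j(D)\in\HS$. We put $\nu_j(G,D)=[P_j(G):P_j(D)]$. Summing diagonals gives
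\begin{equation}\label{nu}
\sum_j\nu_j(G,D)=0,\qquad \rank P_j(G)=\rank P_j(D)+\nu_j(G,D).
\end{equation}

\begin{thm}\label{path}
Let $G_0,G_1\in D+\HS$ be self-adjoint operators with spectra in $\Sp$ such that $\nu_j(G_0,D)=\nu_j(G_1,D)$ for all $j$. Then they are joined by a path $G_t\in D+\HS$, continuous in the Hilbert-Schmidt norm, of operators unitarily equivalent to $G_0$. Every diagonal entry on which $G_0$ and $G_1$ agree is constant along this path.
\end{thm}

The proof needs two lemmas. For an infinite Hermitian matrix $G$, let $G^{(m)}$ be its upper left $m\times m$ corner. Let $\mu^m(G)\in\R^m$ list the eigenvalues of $G^{(m)}$ in nondecreasing order.

\begin{lem}\label{gt}
Any two infinite Hermitian matrices $G_0,G_1$ are joined by an entrywise continuous path of Hermitian matrices, each member $G$ of which satisfies
\begin{equation}\label{gt1}
\mu^m(G)=(1-t)\mu^m(G_0)+t\mu^m(G_1)\qquad\text{for all }m,
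\end{equation}
for some $t\in[0,1]$ independent of $m$.
\end{lem}

\begin{proof}
We shall use the identity
\begin{equation}\label{gt2}
\frac{\det(x-B)}{\det(x-M)}=x-c-\langle(x-M)^{-1}v,v\rangle,\qquad\text{where }B=\begin{pmatrix}M&v\\v^*&c\end{pmatrix}.
\end{equation}

\textbf{Step 1.} We construct an entrywise continuous path satisfying \eqref{gt1}, with $t$ running from $0$ to $1$, and ignore its endpoints for now. Let $\mu^m(t)$ denote the right side of \eqref{gt1}. The vectors $\mu^m(t)$ and $\mu^{m+1}(t)$ interlace. Hence
\[
\frac{\prod_k(x-\mu^{m+1}_k(t))}{\prod_k(x-\mu^m_k(t))}=x-c(t)-\sum_{k=1}^m\frac{\beta_k(t)}{x-\mu_k^m(t)},\qquad\beta_k(t)\ge0,
\]
with $c$ affine. The pattern of equal entries in $\mu^m(t)$ is the same for all $0<t<1$. We take $\beta_k=0$ unless $k$ is the first index in its group of equal entries. Then each $\beta_k$ is a rational function of $t\in(0,1)$.

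By \eqref{gt2}, the matrix $B$ with $M=\diag\mu^m(t)$, $c=c(t)$, and $|v_k|^2=\beta_k(t)$ has eigenvalues $\mu^{m+1}(t)$. Thus $\beta_k$ is bounded on $(0,1)$ and has no pole in $[0,1]$. Substitute $t=\sin^2s$. The function $\beta_k(\sin^2s)$ is nonnegative and real analytic on $\R$, so it is the square of a real analytic function $v_k(s)$. This gives an analytic Hermitian family $B(s)$.

By Rellich's theorem \cite[Section II.6]{kato}, $B(s)$ has an analytic orthonormal basis of eigenvectors with analytic eigenvalues. The functions $\mu_k^{m+1}(\sin^2s)$ are analytic too, so they agree with those eigenvalues up to a fixed permutation. Hence $B=Y(\diag\mu^{m+1})Y^*$ with $Y=Y(s)$ unitary and continuous.

Put $W_1=1$ and $W_{m+1}=(W_m\oplus1)Y$. The matrices $W_m(\diag\mu^m)W_m^*$ are continuous in $s\in[0,\pi/2]$, and each is the corner of the next. They define the required path.

\textbf{Step 2.} It remains to join two matrices $G,G'$ with $\mu^m(G)=\mu^m(G')$ for all $m$ without changing these vectors. We have $G^{(1)}=G'^{(1)}$. Suppose that $G^{(m)}=G'^{(m)}=M$, and let $v,c$ and $v',c'$ be the borders of the next corners. By \eqref{gt2}, $c=c'$, and the components of $v$ and $v'$ in each eigenspace of $M$ have equal norms. So $v'=e^{iH}v$ for a Hermitian $H$ commuting with $M$.

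Conjugating $G$ by $e^{isH}\oplus\Id$, $0\le s\le1$, fixes $G^{(m)}$ and all the vectors $\mu^k(G)$. It ends at a matrix whose corner of size $m+1$ is that of $G'$. Perform these moves for $m=1,2,\dots$ on consecutive time intervals filling $[0,1)$. Each entry is eventually equal to the corresponding entry of $G'$, so the path extends continuously to time $1$.
\end{proof}

\begin{lem}\label{corner}
For an infinite Hermitian matrix $G$ the following are equivalent:
\begin{enumerate}
\item $G\in D+\HS$, the spectrum of $G$ lies in $\Sp$, and $\nu_j(G,D)=0$ for all $j$;
\item $\sum_i|G_{ii}-\la_i|<\infty$ and $\|\mu^m(G)-\mu^m(D)\|_1\to0$ as $m\to\infty$.
\end{enumerate}
In this case,
\begin{equation}\label{corner1}
\|G-D\|_2^2=2\sum_i\la_i(\la_i-G_{ii}).
\end{equation}
\end{lem}

\begin{proof}
First note that if $G\in D+\HS$, then for every polynomial $g$ we have, in trace norm,
\begin{equation}\label{corner2}
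\|g(G^{(m)})-g(G)^{(m)}\|_1\to0.
\end{equation}
Indeed, let $\chi=\chi_{\{1,\dots,m\}}$. Then $\|\chi G(\Id-\chi)\|_2\to0$. Insert $\chi+(\Id-\chi)$ between the factors of $\chi G^k\chi$. Every resulting term other than $(\chi G\chi)^k$ contains both $\chi G(\Id-\chi)$ and its adjoint.

Let $f(x)=\prod_j(x-A_j)$, so that $|x-\hat x|\le C|f(x)|$. Let $f_j$ be a polynomial with $f_j(A_k)=1$ for $k=j$ and $f_j(A_k)=0$ otherwise. Write $\mu^m=\mu^m(G)$.

Assume (i). The diagonal of $G-D=\sum A_j(P_j(G)-P_j(D))$ is absolutely summable. By \eqref{corner2} for $f$ we have $\sum_k|\mu_k^m-\hat\mu_k^m|\to0$. By \eqref{corner2} for $f_j$, the number of $k$ with $\hat\mu^m_k=A_j$ equals
\[
\tr f_j(G^{(m)})+o(1)=\tr P_j(G)^{(m)}+o(1)=\tr P_j(D)^{(m)}+o(1).
\]
This number and $\tr P_j(D)^{(m)}$ are integers, so they are equal for large $m$. Then $\hat\mu^m=\mu^m(D)$, which proves (ii).

Assume (ii). Letting $m\to\infty$ in
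\[
\|G^{(m)}-D^{(m)}\|_2^2=\|\mu^m\|_2^2-\|\mu^m(D)\|_2^2+2\sum_{i\le m}\la_i(\la_i-G_{ii})
\]
gives \eqref{corner1}. Thus $G\in D+\HS$. Since $\|f(G^{(m)})\|_1\to0$, \eqref{corner2} yields $f(G)=0$. Since $\tr f_j(G^{(m)})-\tr f_j(D^{(m)})\to0$, it also yields $\nu_j(G,D)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{path}]
By \eqref{nu} we may relabel $D$ so that $\nu_j(G_0,D)=\nu_j(G_1,D)=0$ for all $j$. Take the path from Lemma \ref{gt}. Diagonal entries are differences of traces of corners, so \eqref{gt1} gives $G_{ii}=(1-t)(G_0)_{ii}+t(G_1)_{ii}$.

Condition (ii) of Lemma \ref{corner} therefore passes from $G_0$ and $G_1$ to every matrix on the path. By that lemma and \eqref{nu}, all these matrices lie in $D+\HS$ and are unitarily equivalent to $D$. By \eqref{corner1} and dominated convergence, $\|G-D\|_2$ is continuous along the path. Together with entrywise continuity, this gives continuity in the Hilbert space $\HS$.
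\end{proof}

\section{The non-summable case}

In this section we identify an orthonormal basis $\{u_i\}_{i\in J}$ of a Hilbert space $\Kil$ with the unitary $U:\ell^2(J)\to\Kil$ given by $Ue_i=u_i$. All paths are continuous in the operator norm.

\begin{thm}\label{hp}
Let $\{d_i\}_{i\in J}$ be a sequence in $(a,b)$ with $w(J)=\infty$. Let $T_t$, $0\le t\le1$, be a path of self-adjoint operators on a separable Hilbert space $\Kil$ which is constant near each endpoint. Assume that $a,b\in\sigma_{\rm ess}(T_0)$, that each $T_t-T_0$ is compact, and that there is a positive trace class operator $L$ with
\begin{equation}\label{L}
(T_s-a)(T_s-b)\le L\qquad\text{for }s=0,1.
\end{equation}
\begin{enumerate}
\item There is a flexible basis for $T_0$.
\item If $U_0$ and $U_1$ are flexible for $T_0$ and $T_1$, respectively, then they are joined by a path of unitaries $U_t$ such that $U_t^*T_tU_t$ has diagonal $\{d_i\}$ for all $t$.
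\end{enumerate}
\end{thm}

We normalize so that $a=0$, $b=1$, and $J=\N$. Constants $C$ depend only on $\sup_t\|T_t\|$ unless stated otherwise. The first lemma produces approximate eigenvectors that are thinly spread over a flexible basis.

\begin{lem}\label{spread}
Let $U$ be flexible for $T$, where $T^2-T\le L$. Given $c\in\{0,1\}$, $\eps>0$, and $M\in\N$, there is a finitely supported unit vector $\zeta\in\ell^2(\N)$, vanishing on $\{1,\dots,M\}$, such that
\[
\|(T-c)U\zeta\|\le\eps,\qquad|\zeta(j)|\big(\sqrt{w_j}+\|(T-d_j)Ue_j\|\big)\le\eps w_j\quad\text{for all }j.
\]
\end{lem}

\begin{proof}
We may assume that $U=\Id$ and, replacing $T$ by $\Id-T$ if necessary, that $c=0$. Put $l_j=\langle Le_j,e_j\rangle$. The set $S_0=\{j:j\le M\text{ or }l_j>w_j\}$ has finite weight. For $j\notin S_0$,
\[
\|(T-d_j)e_j\|^2=\langle T^2e_j,e_j\rangle-d_j^2\le w_j+l_j\le2w_j.
\]
Since $\eps$ is arbitrary, it suffices to find a finitely supported unit vector $\zeta$, vanishing on $S_0$, with $\|T\zeta\|\le\eps$ and $|\zeta(j)|\le\eps\sqrt{w_j}$. Note that $\|T\zeta\|^2\le\langle(T+L)\zeta,\zeta\rangle$.

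\textbf{Case 1.} The set $\{j:d_j<\alpha\}$ has infinite weight for every $\alpha>0$. Choose a finite set $B\subset\{j\notin S_0:d_j<\eps^2/2\}$ with $w(B)\ge\eps^{-2}$. Consider the vectors $\zeta=\sum_{j\in B}\pm\sqrt{w_j/w(B)}\,e_j$. The average of $\langle(T+L)\zeta,\zeta\rangle$ over all choices of signs is $\sum_{j\in B}(d_j+l_j)w_j/w(B)<\eps^2$. So some choice works.

\textbf{Case 2.} The set $S=S_0\cup\{j:d_j<\alpha\}$ has finite weight for some $\alpha>0$. Let $T'$ be the compression of $T$ to $\ell^2(\N\setminus S)$. By flexibility, this space contains a weakly null sequence of unit vectors $\xi_k$ with $\|T'\xi_k\|\to0$. Then $\|T\xi_k\|^2\le\langle(T+L)\xi_k,\xi_k\rangle\to0$.

The vectors $\xi_k'=\xi_k-T'\xi_k$ vanish on $S$ and satisfy $\|\xi'_k-\xi_k\|\to0$. For $j\notin S$,
\[
|\xi'_k(j)|\le\|(\Id-T)e_j\|\le1-d_j+\sqrt{2w_j}\le(\alpha^{-1}+2)\sqrt{w_j}.
\]
Passing to a subsequence and truncating, we obtain vectors obeying the same bound which have disjoint finite supports, $\|\xi_k'\|\to1$, and $\sum_k\|T\xi'_k\|<\infty$. The normalized sum of the first $N$ of them is as required when $N$ is large.
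\end{proof}

For a path of isometries $V_t$ defined on a coordinate subspace of $\ell^2(\N)$, write $v_j(t)=V_te_j$. We call
\[
\rho_j(t)=\frac{\langle T_tv_j(t),v_j(t)\rangle-d_j}{w_j}
\]
the \emph{error} of the $j$th column.

\begin{defn}\label{res}
A \emph{reservoir} for $V_t$ consists of disjoint finite sets $B_k\subset\N$, numbers $c_k\in\{0,1\}$ taking both values infinitely often, numbers $\eps_k\to0$, and an equicontinuous sequence of paths of unit vectors $\zeta_{k,t}\in\ell^2(B_k)$. For all $k$, $t$, and $j\in B_k$ we require
\begin{align}
\label{R1}|\rho_j(t)|&\le\eps_k,\\
\label{R2}\|(T_t-c_k)V_t\zeta_{k,t}\|&\le\eps_k,\\
\label{R3}|\zeta_{k,t}(j)|\big(\sqrt{w_j}+\|(T_t-d_j)v_j(t)\|\big)&\le\eps_kw_j.
\end{align}
\end{defn}

Nothing is assumed about the columns outside the sets $B_k$. This freedom makes reservoirs easy to construct.

\begin{lem}\label{formal}
Under the assumptions of Theorem \ref{hp} there is a path of unitaries $V_t$ with a reservoir. In the situation of part (ii) we can arrange that $V_t=U_0$ near $t=0$ and $V_t=U_1$ near $t=1$.
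\end{lem}

\begin{proof}
We treat the situation of part (ii). For the first assertion one omits everything involving $U_0$ and $U_1$, and uses $V_t=Z$ and $\zeta_{k,t}=\omega_k$ in Step 2.

\textbf{Step 1: blocks.} Let $c_k\in\{0,1\}$ have the parity of $k$. We choose inductively finite sets $B_k$, numbers $\eta_k>0$, and isometries $Z_k:\ell^2(B_k)\to\Kil$. Take $M$ larger than all elements of the earlier sets and so large that
\begin{equation}\label{far}
\|\chi_{\{j:j>M\}}U_s^*Z_l\|\le\eta_l\qquad\text{for }l<k,\ s=0,1.
\end{equation}
For $s=0,1$ let $\zeta_k^s$ be given by Lemma \ref{spread} for $T_s$, $U_s$, $c_k$, $\eps=1/k$, and $M$. Choose a finite set $B_k'\subset\{j:j>M\}$, disjoint from the supports of these two vectors, with $w(B_k')\ge k^2$. Let $B_k$ be the union of $B_k'$ and the two supports. Put
\[
\omega_k=\sum_{j\in B_k'}\sqrt{w_j/w(B_k')}\,e_j,\qquad\eta_k=2^{-k-1}\min_{j\in B_k}w_j.
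\]
Let $\Omega$ be the projection of $\ell^2(B_k)$ onto the span of $\omega_k$, and set
\[
H_k=(\Id-\Omega)\diag(d_j)(\Id-\Omega)+c_k\Omega.
\]
Then $0\le H_k\le\Id$ and $H_k\omega_k=c_k\omega_k$. The diagonal entries $h_j$ of $H_k$ satisfy $|h_j-d_j|\le2\omega_k(j)^2\le2w_j/k^2$.

Every subspace of finite codimension contains weakly null sequences of unit vectors on which $T_0-c$ tends to zero, for $c=0,1$. On such a sequence $T_t-T_0$ tends to zero uniformly in $t$, by compactness. Choosing columns one at a time, we find isometries $Y_0,Y_1:\ell^2(B_k)\to\Kil$ with
\[
\|(T_t-c)Y_c\|\le\eta_k\qquad\text{for all }t\text{ and }c=0,1.
\]
We take their ranges orthogonal to each other, to the ranges of $Z_1,\dots,Z_{k-1}$, and to the vectors $U_se_j$ and $T_sU_se_j$ for $j\in B_1\cup\dots\cup B_k$ and $s=0,1$. Define
\[
Z_k=Y_0(\Id-H_k)^{1/2}+Y_1H_k^{1/2}.
\]
Then $Z_k\omega_k=Y_{c_k}\omega_k$ and $\|T_tZ_k-Y_1H_k^{1/2}\|\le2\eta_k$. Also $d_j^2(1-h_j)+(1-d_j)^2h_j=w_j+(1-2d_j)(h_j-d_j)\le3w_j$. Hence, for all $t$ and $j\in B_k$,
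\begin{equation}\label{model}
\begin{gathered}
|\langle T_tZ_ke_j,Z_ke_j\rangle-d_j|\le Cw_j/k,\qquad\|(T_t-c_k)Z_k\omega_k\|\le\eta_k,\\
\|(T_t-d_j)Z_ke_j\|\le C\sqrt{w_j}.
\end{gathered}
\end{equation}

\textbf{Step 2: a path of isometries.} Let $R=\bigcup B_k$. The maps $Z_k$ form an isometry $Z:\ell^2(R)\to\Kil$. Let $\Pi_s$ be the projection onto $U_s\ell^2(R)$. By \eqref{far} and the choice of $Y_c$ we have $\|\Pi_sZ_k\|\le\eta_k$, and hence $\|\Pi_sZ\|\le1/2$.

Choose $0<\delta<1/2$ so that $T_t$ is constant on $[0,\delta]$ and on $[1-\delta,1]$. From now on $s=0$ for $t\le1/2$ and $s=1$ for $t>1/2$. Let $\gamma:[0,1]\to[0,1]$ be continuous, equal to $1$ outside $(\delta,1-\delta)$, with $\gamma(1/2)=0$. Put
\[
X_t=(\Id-\gamma(t)\Pi_s)Z,\qquad Z(t)=X_t(X_t^*X_t)^{-1/2}.
\]
This is a path of isometries. Its range is orthogonal to $U_s\ell^2(R)$ for $t\notin(\delta,1-\delta)$. We have $\Id-X_t^*X_t=(2\gamma-\gamma^2)Z^*\Pi_sZ$, and $(y^{-1/2}-1)/(1-y)\le1$ for $3/4\le y<1$. Therefore
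\begin{equation}\label{close}
\|(Z(t)-Z)\chi_{B_k}\|\le2\eta_k.
\end{equation}

Choose continuous functions $\alpha_1,\alpha_2,\alpha_3:[0,1]\to[0,\pi/2]$, vanishing near $0$ and $1$, such that
\[
\alpha_2>0\implies\alpha_1=\tfrac\pi2,\qquad\alpha_3>0\implies\alpha_2=\tfrac\pi2,\qquad\alpha_3=\tfrac\pi2\ \text{ on }[\delta,1-\delta].
\]
Let $\alpha=\alpha_1(t)$ for $j\in B_k'$ and $\alpha=\alpha_3(t)$ for $j\in B_k\setminus B_k'$. Define
\[
V_te_j=\cos\alpha\;U_se_j+\sin\alpha\;Z(t)e_j,\qquad\zeta_{k,t}=\cos\alpha_2\;\zeta_k^s+\sin\alpha_2\;\omega_k.
\]
Then $V_t$ is a path of isometries on $\ell^2(R)$ which agrees with $U_s$ near the endpoints, and the paths $\zeta_{k,t}$ are equicontinuous.

We check that this gives a reservoir with $\eps_k=C/k$. If $\cos\alpha\ne0$, then $T_t=T_s$. Since $Z_ke_j$ is orthogonal to $T_sU_se_j$, \eqref{R1} follows from \eqref{model} and \eqref{close}. If $\cos\alpha_2\ne0$, then $T_t=T_s$ and $V_t$ agrees with $U_s$ on the support of $\zeta_k^s$. If $\sin\alpha_2\ne0$, then $V_t$ agrees with $Z(t)$ on $B_k'$. Thus \eqref{R2} and \eqref{R3} follow from Lemma \ref{spread}, \eqref{model}, and \eqref{close}.

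\textbf{Step 3: completion.} Discard the sets $B_k$ with $k\equiv2,3\pmod4$, and restrict $V_t$ to the union $R'$ of the others. Now $\N\setminus R'$ is infinite, and the projections $\Id-V_tV_t^*$ have infinite rank. A path of projections is implemented by a path of unitaries. So there is a path of isometries from $\ell^2(\N\setminus R')$ onto the ranges of these projections. Since the unitary group of $\ell^2(\N\setminus R')$ is path connected, we can make this path agree with $U_s$ near each endpoint. Adding it to $V_t$ finishes the proof.
\end{proof}

The next lemma uses a reservoir to remove all errors. The error of each column is passed on to later columns, where it is much smaller.

\begin{lem}\label{correct}
Let $V_t$ be a path of unitaries with a reservoir. Let $\theta:[0,1]\to[0,\pi/2]$ be a continuous function such that all errors $\rho_j(t)$ vanish whenever $\theta(t)<\pi/2$. Then there is a path of unitaries $U_t$ such that $U_t^*T_tU_t$ has diagonal $\{d_i\}$ for all $t$. Moreover, $U_t=V_t$ if $\theta(t)=0$, and $U_t$ is flexible for $T_t$ if $\theta(t)>0$.
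\end{lem}

\begin{proof}
We usually suppress $t$. Let $X=\{t:\theta(t)>0\}$ and $\theta_r=2^{-r}\theta$. We use numbers $0<\gamma_i<2^{-i}$. They must satisfy two smallness conditions, stated below, which depend only on $i$, $d_i$, and $\sup_t\|T_t\|$.

To the triples $(i,l,c)$ with $i\ge1$, $l\ge0$, $c\in\{0,1\}$, assign distinct integers $k=k(i,l,c)$ such that
\[
c_k=c,\qquad\min B_k>i,\qquad\eps_k\le8^{-l}\gamma_i.
\]
Call the elements of the sets $B_{k(i,l,c)}$ the \emph{children} of $i$. Each integer has at most one parent, and the parent is smaller. So $\N$ is partitioned into nonempty sets $S_0,S_1,\dots$, where $S_r$ consists of the integers with exactly $r$ ancestors. Note that $i\in S_r$ implies $r<i$.

Choose continuous functions $\psi_l\ge0$ on $(0,\pi/2]$, vanishing outside $(2^{-l},2^{2-l})$, with $\sum_{l\ge0}\psi_l^2=1$. On $X$ define the unit vectors
\[
\xi_i^c=\sum_{l\ge0}\psi_l(\theta)\,\zeta_{k(i,l,c)}.
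\]
They have disjoint supports and are equicontinuous at each point of $X$. At most two terms of the sum are nonzero, so \eqref{R2} gives
\begin{equation}\label{xi}
\|(T-c)V\xi_i^c\|\le2\gamma_i\theta.
\end{equation}

We construct paths of unitaries $V^r$, equal to $V$ off $X$, with the following properties:
\begin{enumerate}
\item[(a)] the columns indexed by $S_0\cup\dots\cup S_{r-1}$ have zero error;
\item[(b)] the columns indexed by $S_{r+1}\cup S_{r+2}\cup\cdots$ are those of $V$;
\item[(c)] for $i\in S_r$, the errors $\rho_i^r$ of $V^r$ satisfy $|\rho_i^r|\cot^2\theta_r\le\beta_i$ on $X$, where the constants $\beta_i\le1/4$ tend to $0$ as $i\to\infty$ in $S_r$.
\end{enumerate}
We start with $V^0=V$, for which we can take $\beta_i=0$. Suppose that $V^r$ has been constructed.

\textbf{Choice of planes.} Let $i\in S_r$, $t\in X$, and $\phi\in[0,\pi/2]$. Put
\[
\xi_i(\phi)=\cos\phi\;\xi_i^0+\sin\phi\;\xi_i^1,\qquad y=V^re_i,\qquad z=V^r\xi_i(\phi)=V\xi_i(\phi).
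\]
The unit vector $u=\cos\theta_r\,y+\sin\theta_r\,z$ satisfies $\langle Tu,u\rangle=d_i$ if and only if
\begin{equation}\label{root}
\sin^2\phi-d_i+w_i\rho_i^r\cot^2\theta_r+h(\phi)=0,
\end{equation}
where
\[
h(\phi)=\langle Tz,z\rangle-\sin^2\phi+2\cot\theta_r\operatorname{Re}\langle Tz,y\rangle.
\]
The vectors $y,V\xi_i^0,V\xi_i^1$ are orthonormal, and $\theta\cot\theta_r\le2^r$. So by \eqref{xi}, $h$ is a trigonometric polynomial of degree at most $2$ whose coefficients are bounded by $C2^i\gamma_i$.

The set $\Phi_i=\{\phi:|\sin^2\phi-d_i|\le w_i/2\}$ is a compact subinterval of $(0,\pi/2)$. The first condition on $\gamma_i$ is that the above bound should imply
\[
|h(\phi)|\le2^{-i-2}w_i\quad\text{and}\quad|h'(\phi)|<\sin2\phi\qquad\text{on }\Phi_i.
\]
By (c), the left side of \eqref{root} is then strictly increasing and changes sign on $\Phi_i$. Its unique root $\phi_i(t)\in\Phi_i$ is continuous on $X$, and $|\sin^2\phi_i-d_i|\le\beta_i+2^{-i}$. Thus $\phi_i-\arcsin\sqrt{d_i}\to0$ uniformly on $X$ as $i\to\infty$ in $S_r$. It follows that the functions $\phi_i$, $i\in S_r$, are equicontinuous at each point of $X$.

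\textbf{Rotation.} The planes spanned by $e_i$ and $\xi_i(\phi_i)$, $i\in S_r$, are mutually orthogonal. Let $W^r$ rotate each of them by the angle $\theta_r$, from $e_i$ toward $\xi_i(\phi_i)$, and fix their orthogonal complement. Put $W^r=\Id$ off $X$. The rotations act in the orthogonal subspaces spanned by $e_i$ and the children of $i$, and these subspaces do not depend on $t$. By equicontinuity, $W^r$ is norm continuous on $X$. Since $\|W^r-\Id\|\le\theta_r$, it is norm continuous on $[0,1]$.

Set $V^{r+1}=V^rW^r$. Properties (a) and (b) hold by construction. To check (c), let $j\in B_k$, where $k=k(i,l,c)$ and $i\in S_r$. Then $V^{r+1}e_j=v_j+x$ with $\|x\|\le2|\zeta_k(j)|$. By \eqref{R1} and \eqref{R3},
\[
|\rho_j^{r+1}|\le\eps_k+\frac{2\|x\|\,\|(T-d_j)v_j\|+\|T-d_j\|\,\|x\|^2}{w_j}\le C\eps_k.
\]
If $\theta\le2^{-l}$, then $x=0$ and $\rho_j=0$, so $\rho_j^{r+1}=0$. Hence on all of $X$,
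\[
|\rho_j^{r+1}|\cot^2\theta_{r+1}\le C\eps_k4^{r+1+l}\le C4^i2^{-l}\gamma_i.
\]
The second condition on $\gamma_i$ is that $C4^i\gamma_i\le2^{-i-2}$ for this constant $C$. Then (c) holds with $\beta_j=2^{-i-l-2}$, since each pair $(i,l)$ accounts for finitely many $j$.

\textbf{The limit.} Since $\|V^{r+1}-V^r\|\le2^{-r}\theta$, the paths $V^r$ converge uniformly to a path of unitaries $U$, with $\|U-V^r\|\le2^{1-r}\theta$. By (a) all its columns have zero error.

Finally, fix $t\in X$ and $c\in\{0,1\}$, and pick $i_r\in S_r$. The unit vectors $x_r=\xi_{i_r}^c$ have disjoint supports and $V^rx_r=Vx_r$. By \eqref{xi}, $\|(T-c)Ux_r\|\to0$. By \eqref{R3}, $\|\chi_Sx_r\|^2\le\gamma_{i_r}^2w(S)\to0$ for each $S$ of finite weight. So $c$ lies in the essential spectrum of the compression of $T$ to $U\ell^2(\N\setminus S)$, and $U$ is flexible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hp}]
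Take $V_t$ from Lemma \ref{formal}. For (i), apply Lemma \ref{correct} with $\theta\equiv\pi/2$. For (ii), apply it with a function $\theta$ which vanishes at $0$ and $1$, and equals $\pi/2$ outside the neighborhoods of the endpoints on which $V_t$ and $T_t$ are constant.
\end{proof}

\section{Sufficiency of admissibility}

We can now construct an operator with any admissible index.

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
Let $\ka$ be admissible.

\textbf{Case 1.} Assume that $\ka\in\Z^n$. By \eqref{mult} we can relabel $\hat D$ by $\{\ka_{j+1}-\ka_j\}$. The result $D=\diag(\la_i)$ has multiplicities $N_j$, and $[F_r(D):Q_r]=\ka_r$. By \eqref{plus} and \eqref{entry}, the function in \eqref{rsh1} satisfies
\begin{equation}\label{slack}
\delta(A_r)=\sum_{s=1}^r(A_s-A_{s-1})\ka_s-\sum_{d_i<A_r}(\hat d_i-d_i).
\end{equation}
This is nonnegative by \eqref{low}. Likewise, \eqref{trace} says that $\sum(d_i-\la_i)=0$. Theorem \ref{rsh} yields $E=WDW^*\in\E$. The operator $F_r(E)-F_r(D)$ has finite rank and zero trace, so $\ka(E)=\ka$.

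\textbf{Case 2.} Assume that $\ka_r=*$ exactly for $p<r\le q$, and use the notation \eqref{J}. Let $\eta\ge0$ be the right side of \eqref{slack} for $r=p$. Choose $M\in\N$ with $M\ge|\ka_p|$ and $\eta/M\le b-a$. Adjoin to $J_-$ two sets $K_1$ and $K_2$, each consisting of $M$ new indices. Put $d_i=a$ on $K_1$ and $d_i=b-\eta/M$ on $K_2$.

The sequence $\{\hat d_i\}_{i\in J_-\cup K_1}$ takes the value $A_j$ exactly $|I_j|$ times for $j<p$. Its other terms equal $a$, and there are at least $M$ of them. By \eqref{mult} we can relabel it so that the number of terms equal to $A_j$ changes by $\ka_{j+1}-\ka_j$ for $j<p$, and by $-\ka_p$ for $j=p$. Call the result $\{\la_i\}$, and put $\la_i=b$ on $K_2$.

We check the hypotheses of Theorem \ref{rsh} on the index set $J_-\cup K_1\cup K_2$. For $r\le p$ the set $K_2$ contributes nothing to $\delta(A_r)$, and \eqref{slack} holds again. For $\alpha\ge a$ the contribution of $J_-\cup K_1$ to $\delta(\alpha)$ is $\sum_{i\in J_-\cup K_1}(d_i-\la_i)=\eta$, and that of $K_2$ is at least $-\eta$. Finally, $\sum(d_i-\la_i)=\eta-\eta=0$.

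Theorem \ref{rsh} gives an operator $G_-$ whose diagonal on $J_-$ is $\{d_i\}$. Its eigenvalues are $A_j$ with multiplicity $N_j$ for $j<p$, together with some copies of $a$ and $b$. For $r\le p$, the operator $F_r(G_-)-Q_r$ has finite rank and trace $\ka_r$. In the same way \eqref{up} gives an operator $G_+$ on a finite enlargement of $J_+$.

Let $G_0$ be an operator with eigenvalues $A_j$ of multiplicity $N_j$ for $p\le j\le q$, and no other spectrum. Since $N_p=N_q=\infty$, the operator $G=G_-\oplus G_0\oplus G_+$ has all the required multiplicities. Let $T$ be the compression of $G$ to the orthogonal complement $\Kil$ of $\ell^2(J_-\cup J_+)$. It is the direct sum of $G_0$ and a finite matrix. By \eqref{nons}, Theorem \ref{hp}(i) applies to the constant path $T$ and gives a flexible basis of $\Kil$ indexed by $J$.

Joining this basis with $\{e_i\}_{i\in J_-\cup J_+}$, we can regard $G$ as an element of $\E$. The gaps $r\le p$ and $r>q$ are summable with the prescribed integers. By Lemma \ref{star}, gaps $p+1$ and $q$ are not summable. Hence $\ka(G)=\ka$.
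\end{proof}

\section{Connectedness for a fixed index}

In view of Theorem \ref{const}, only path connectedness remains to be shown. We first move the exterior columns using Theorem \ref{path}, and then restore the interior diagonal using Theorem \ref{hp}.

\begin{proof}[Proof of connectedness in Theorem \ref{main}]
Let $E,E'\in\E_\ka$. If $\ka\in\Z^n$, then $E,E'\in\hat D+\HS$ and $\nu_j(E,\hat D)=\nu_j(E',\hat D)=\ka_{j+1}-\ka_j$. Theorem \ref{path} joins them in $\E$.

Assume that $\ka_r=*$ exactly for $p<r\le q$, and use the notation \eqref{J}. Let $T$ be the compression of $E$ to $\ell^2(J)$. We claim that its essential spectrum is
\[
\Sigma=\{A_j:p\le j\le q,\ N_j=\infty\}.
\]
Indeed, $P_j\chi_J\in\HS$ for $j<p$ and $j>q$. By \eqref{star2} with $S=\varnothing$, $P_j(\Id-\chi_J)\in\HS$ for $p<j<q$. Finally $a,b\in\sigma_{\rm ess}(T)$ by flexibility. The claim follows from \eqref{star1}.

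By \eqref{star1} we also have $\prod_j(T-A_j)\in\HS$. So $T$ differs by an element of $\HS$ from the operator $\hat T$ obtained by applying $x\mapsto\hat x$. After a further finite rank change, $\hat T$ has spectrum $\Sigma$, with all multiplicities infinite.

Fix a diagonal operator $D$ which equals $\hat D$ off $J$, and whose entries on $J$ lie in $\Sigma$ and take each value in $\Sigma$ infinitely often. We have shown that there is a unitary $W$ on $\ell^2(J)$ such that
\[
G=(\Id\oplus W)^*E(\Id\oplus W)\in D+\HS.
\]
Define $W'$ and $G'$ from $E'$ in the same way.

For $j<p$ and $j>q$, the projection $P_j(D)=\chi_{I_j}$ commutes with $\Id\oplus W$. Hence $\nu_j(G,D)=\ka_{j+1}-\ka_j$. For $p<j<q$ with $A_j\notin\Sigma$ we have $P_j(D)=0$, and hence $\nu_j(G,D)=N_j$. The same values are obtained for $G'$. So the differences $\nu_j(G',D)-\nu_j(G,D)$ vanish unless $A_j\in\Sigma$, and their sum is zero.

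Relabel $D$ by these differences, changing only entries on $J$ and using only values in $\Sigma$. The result $D'$ satisfies $\nu_j(G',D')=\nu_j(G,D)$, and it is conjugate to $D$ by a permutation of $J$. Composing $W'$ with this permutation, we may assume that $\nu_j(G',D)=\nu_j(G,D)$ for all $j$.

Theorem \ref{path} now gives a path $G_t$ from $G$ to $G'$ in the unitary orbit of $E$. Its diagonal entries off $J$ are constantly equal to $d_i$. Reparametrize it to be constant near the endpoints, and let $T_t$ be the compression of $G_t$ to $\ell^2(J)$. Then $T_t-T_0\in\HS$. Moreover, since $(\chi_JE\chi_J)^2\le\chi_JE^2\chi_J$, on $\ell^2(J)$ we have
\begin{equation}\label{compr}
(T-a)(T-b)\le\chi_J(E-a)(E-b)\chi_J\le C\chi_J(F_p+\Id-F_{q+1})\chi_J.
\end{equation}
The right side is trace class. As $T_0=W^*TW$, and similarly for $T_1$, condition \eqref{L} holds.

By Lemma \ref{star}, $U_0=W^*$ is flexible for $T_0$ and $U_1=W'^*$ is flexible for $T_1$. Let $U_t$ be given by Theorem \ref{hp}(ii). Then $(\Id\oplus U_t)^*G_t(\Id\oplus U_t)$ is a norm continuous path in $\E$ from $E$ to $E'$. In both cases the path stays in $\E_\ka$ by Theorem \ref{const}. This completes the proof of Theorem \ref{main}.
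\end{proof}

\section{Applications of the main result}

Let $j_1<\dots<j_h$ be the indices $j$ with $N_j=\infty$. We record two consequences of admissibility.
\begin{enumerate}
\item[(A)] Stars occur only in positions $j_1<r\le j_h$. If $N_j<\infty$ and $\ka_j,\ka_{j+1}\in\Z$, then \eqref{mult} determines $\ka_{j+1}-\ka_j$. Hence the coordinates with $r\le j_1$ or $r>j_h$ are the same for all admissible vectors.
\item[(B)] Suppose that some $\ka\in\Z^n$ is admissible. Then $\sum|d_i-\hat d_i|<\infty$, and $I_j$ is infinite exactly when $N_j$ is. Hence \eqref{nons} holds for a pair $p<q$ if and only if $N_j=\infty$ for some $p<j<q$.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{count}]
(i) If $h=1$, then (A) leaves one admissible vector. Let $h=2$. By (A) there is at most one admissible vector with stars. In a vector without stars, the coordinates $j_1<r\le j_2$ are determined up to a common additive constant, which is fixed by \eqref{trace}. By (B) the two kinds cannot both occur.

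(ii) Let $h\ge3$. Take any admissible vector and put stars in all positions $j_1<r\le j_h$. The resulting vector $\ka^*$ is admissible. Indeed, \eqref{nons} holds for it by (B) if the original vector had no stars, and by termwise comparison otherwise. By (A), $\ka^*$ is the only admissible vector with this set of stars.

Suppose that some admissible $\ka$ has stars in positions $p<r\le q$, where $p>j_1$. Adding the same positive integer to all $\ka_r$ with $j_1<r\le p$ preserves admissibility. So there are infinitely many components. The case $q<j_h$ is symmetric.

Next suppose that some $\ka\in\Z^n$ is admissible. If $h\ge4$, then by (B) we may put stars in positions $j_2<r\le j_h$, and the previous paragraph applies. Let $h=3$, and let $a<c<b$ be the eigenvalues of infinite multiplicity. By (B), $\ka^*$ is the only admissible vector with stars. Any admissible vector without stars arises from $\ka$ by adding an integer $x$ in positions $j_1<r\le j_2$ and an integer $y$ in positions $j_2<r\le j_3$, where
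\[
x(c-a)+y(b-c)=0.
\]
If $(c-a)/(b-a)$ is irrational, then $x=y=0$ and there are two components. Otherwise there are infinitely many solutions with $x\ge0$. None of them decreases the right side of \eqref{low} or \eqref{up}, so all are admissible. In the remaining case $\ka^*$ is the only admissible vector. This proves (ii).

(iii) By (i) we may assume that $h\ge3$. It suffices to join each $E\in\E$ to an element of $\E_{\ka^*}$ by a strongly continuous path. Take $I=\N$, $p=j_1$, $q=j_h$, and use the notation \eqref{J}. Since $\ka^*$ is admissible, $w(J)=\infty$.

The operator $\tilde E=E\oplus a\Id\oplus b\Id$ on $\ell^2(\N)\oplus\ell^2\oplus\ell^2$ is unitarily equivalent to $E$. For $m\ge0$ put $J_m=\{i\in J:i>m\}$, and let $T^m$ be the compression of $\tilde E$ to $\ell^2(J_m)\oplus\ell^2\oplus\ell^2$. The positive part of $(\tilde E-a)(\tilde E-b)$ has finite rank, so $T^m$ satisfies \eqref{L} as in \eqref{compr}. Theorem \ref{hp}(i) gives a flexible basis for $T^m$ indexed by $J_m$. Together with the vectors $e_i$, $i\notin J_m$, it defines a unitary $U^m:\ell^2(\N)\to\ell^2(\N)\oplus\ell^2\oplus\ell^2$.

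The columns of $U^{m+1}$ indexed by $J_m$ also form a flexible basis for $T^m$, since one extra vector does not affect essential spectra. By Theorem \ref{hp}(ii) we can join $U^m$ to $U^{m+1}$ while keeping the diagonal and fixing the columns $e_i$, $i\notin J_m$. Concatenating these paths gives unitaries $U_t$, $0\le t<1$, with $U_t^*\tilde EU_t\in\E$.

For each $i$ we have $U_te_i=e_i$ when $t$ is close to $1$. Hence $U_t^*x\to x$ for all $x\in\ell^2(\N)$, and $U_t^*\tilde EU_te_i=U_t^*Ee_i\to Ee_i$. Thus the path tends strongly to $E$. By Lemma \ref{star} it starts in $\E_{\ka^*}$.

For the last assertion, let $\{d_i\}$ consist of $N_j$ copies of each $A_j$ and infinitely many copies of a number in $(A_{j_2},A_{j_3})$. For any integer $k\ge0$, put $\ka_r=k$ for $j_1<r\le j_2$, $\ka_r=*$ for $j_2<r\le j_3$, and $\ka_r=0$ otherwise. Each of these vectors is admissible.
\end{proof}

\begin{remark}\label{old}
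We indicate how the two alternatives in the main theorem of \cite{bj} appear in Theorem \ref{main}. Let $h\ge2$, $p=j_1$, and $q=j_h$. For $r\le p$, condition \eqref{mult} gives $\ka_r=\sum_{j<r}(N_j-|I_j|)$. Substituting this into \eqref{low} yields
\[
\sum_{d_i\le A_r}(A_r-d_i)\le\sum_{j<r}(A_r-A_j)N_j.
\]
This is the lower exterior majorization of \cite{bj}, and the upper one arises in the same way. So the non-summable alternative of \cite{bj} says exactly that the vector with stars in all positions $p<r\le q$ is admissible. If \eqref{nons} fails for this pair, then an admissible vector has no stars, $h=2$, and the vector is unique. This is the case of interior majorization in \cite{bj}.
\end{remark}

We close with an example in which the number of components depends on the arithmetic of the spectrum.

\begin{ex}
Let $\Sp=\{0,A,1\}$, with all three multiplicities infinite, and let $0<\beta<\min(A,1-A)/2$. Let $\{d_i\}$ consist of the numbers $\beta^k$ and $1-\beta^k$ for $k\ge1$, together with infinitely many copies of $A$.

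The vector $(*,*)$ is admissible, and no vector with exactly one star is. For $\ka\in\Z^2$, condition \eqref{mult} holds automatically, and the other conditions reduce to
\[
A\ka_1+(1-A)\ka_2=0,\qquad A\ka_1\ge-\frac{\beta}{1-\beta}.
\]
Since $\beta/(1-\beta)<A$, the inequality means that $\ka_1\ge0$. If $A$ is irrational, then $\E$ has exactly two components, with indices $(*,*)$ and $(0,0)$. If $A=u/v$ in lowest terms, then the components have indices
\[
(*,*)\qquad\text{and}\qquad\big(k(v-u),\,-ku\big),\quad k=0,1,2,\dots.
\]
\end{ex}

\end{document}
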